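\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Factorization of least degree on a Riemann surface\\ and Riemann-Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holomorphic $\Sigma$-factorization $f=f_-rf_+$ of an invertible H\"older continuous function is studied for a separating contour on a compact Riemann surface of arbitrary genus $g$. The least number of zeros and poles of the rational factor $r$ on each side of the contour is determined from the integrals of $\log f$, up to an additive constant $4g$ which is shown to be optimal. On the double of a planar domain with $g\geq2$, every function of index zero has a factorization with $\deg r\leq 2g$, and this bound is also optimal. For symmetric surfaces of any other topological type there is no bound in terms of the genus. In the torus considered by C\^amara and Malheiro the least degree is found exactly. The results are applied to the commutative factorization of Daniele-Khrapkov matrices.
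\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g$, divided by a smooth contour $\Gamma$ into two regions $\Sigma^+$ and $\Sigma^-$. Let $C_\mu(\Gamma)$ be the algebra of H\"older continuous functions on $\Gamma$ with exponent $\mu\in\,]0,1[$, and let $C_\mu^\pm(\Gamma)$ consist of those that extend analytically to $\Sigma^\pm$. We write $\mathcal{GA}$ for the group of units of an algebra $\mathcal A$. A \emph{holomorphic $\Sigma$-factorization} of $f\in\mathcal GC_\mu(\Gamma)$ is a representation
\begin{equation}\label{fact}
f=f_-rf_+,\qquad f_\pm\in\mathcal GC_\mu^\pm(\Gamma),
\end{equation}
where $r$ is a rational function on $\Sigma$. We denote by $d(f)$ the least possible degree of $r$.

On the sphere, (\ref{fact}) is the Wiener-Hopf factorization and $d(f)=|\kappa|$, where $\kappa=\ind_\Gamma f$. Surfaces of positive genus appear when a vectorial Riemann-Hilbert (RH) problem in the plane is reduced to a scalar one. The factorization then replaces the coefficient $f$ by $r$, and the degree of $r$ measures the size of the problem that remains to be solved.

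The notion is due to C\^amara, dos Santos and dos Santos (\cite{CSS}). They obtained (\ref{fact}) on surfaces $\tau^2=\mathfrak p(\xi)$, with $\Gamma$ the pullback of the compactified real line $\dot{\mathbb R}$, for $\log f\in C_\mu(\Gamma)$. Their middle factor is a power whose exponent has to be taken sufficiently large. C\^amara and Malheiro (\cite{CM}) raised the problem of making this exponent as small as possible, and pointed out the difficulty of the case $g>1$. For the torus
\begin{equation}\label{torus}
\tau^2=(1+\xi^2)(k_0^2+\xi^2),\qquad k_0>1,
\end{equation}
they proved that every $f\in\mathcal GC_\mu(\Gamma)$ has a factorization (\ref{fact}). When $\log f\in C_\mu(\Gamma)$, their middle factor has degree $0$, $2$, $4$ or $6$, according to the value of an integral of $\log f$.

In any genus, the classical theory (\cite{Zve}; see also \cite{Ant}) provides \emph{meromorphic} factors. Their zeros and poles come from a Jacobi inversion problem and may fall on either side of $\Gamma$, whereas for (\ref{fact}) they must all be moved to a prescribed side. It is easy to see that this can be done with sufficiently many points. We know of no earlier estimate of the number required when $g>1$.

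Our purpose is to determine this number. Let $N_\pm(f)$ be the least number of zeros and poles that $r$ can have in $\Sigma^\pm$. The two minima are attained simultaneously, so that $d(f)=\frac12(N_+(f)+N_-(f))$. From the indices of $f$ and $g$ integrals of $\log f$ we define numbers $\nu_\pm(f)$, each the distance from a point to a lattice in a finite-dimensional normed space. We prove that, for all $\Sigma$, $\Gamma$ and $f$,
\begin{equation}\label{main}
\nu_\pm(f)\leq N_\pm(f)\leq\nu_\pm(f)+4g .
\end{equation}
The constant $4g$ is optimal for every genus and every index.

We then ask whether, as in (\ref{torus}), the degree has a bound depending only on the genus and the index. The surface (\ref{torus}) is symmetric about $\Gamma$, and it can be viewed either as the double of a planar domain or as a curve $\tau^2=\mathfrak p(\xi)$ with $\mathfrak p>0$ on $\mathbb R$. For $g\geq2$ these two families behave in opposite ways. In the first we obtain the optimal bound
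\begin{equation}\label{main2}
d(f)\leq2g\qquad\text{whenever }\ind_\Gamma f=0 .
\end{equation}
In the second, and for symmetric surfaces of every non-planar type, there is no such bound. For the torus (\ref{torus}) we compute $d(f)$ for all $f$; in particular the degrees $4$ and $6$ of \cite{CM} are reduced to $2$ and $4$.

A parallel question, about effective divisors supported \emph{on} the real locus of a real curve, was studied in \cite{Sch,Hui,Mon}. Baldi, Kummer and Plaumann (\cite{BKP}) determined the topological types for which it has a uniform answer, and gave a lower bound by comparing the size of the real locus with that of the Jacobian. Our unboundedness theorem is in the same spirit. The proof of (\ref{main}) adapts the repeated halving used by Burago for stable norms (\cite{Bur}; see also \cite{SW,CS}).

Sections 2 and 3 are auxiliary. In section 2 we fix the notation and recall the divisor class of a function on $\Gamma$. In section 3 we define $\nu_\pm$ and show how to round a divisor with real coefficients. In section 4 we give formulas for the factors and prove (\ref{main}) and its optimality. Section 5 treats symmetric surfaces, and section 6 applies the results to $2\times2$ matrix functions.

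\section{Preliminary Results}

\subsection{Notations}

Throughout, $\Sigma$ is connected and $g\geq1$. The contour $\Gamma$ is a finite union of disjoint smooth Jordan curves $\Gamma_j$. It is the boundary of each of the regions $\Sigma^\pm$, and $\Sigma^+$ lies on its left. Both regions are connected (for the disconnected case see Remark \ref{rem:disc}). For the standard facts on compact Riemann surfaces we refer to \cite{ACGH}.

A \emph{chain} is a finite linear combination of piecewise smooth paths. Chains and divisors have integer coefficients unless they are called \emph{real}, and they are \emph{in} a set if their support is contained in it. For a real divisor $D=\sum m_PP$ and a function $u$ we put
\[
|D|=\sum|m_P|,\qquad u(D)=\sum m_Pu(P).
\]

Let $V$ be the dual of the space of holomorphic differentials on $\Sigma$. A real chain $c$ defines $I(c)\in V$ by $I(c)(\omega)=\int_c\omega$, and the cycles give the period lattice $L$. By the theorems of Abel and Jacobi, $[\partial c]\mapsto I(c)$ identifies the divisor classes of degree zero with $V/L$. Thus $[D]+v$ is a well defined divisor class for every divisor $D$ and every $v\in V$.

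\begin{lem}\label{lem:open}
Let $U\subset\Sigma$ be open and non-empty. Every $v\in V$ equals $I(c)$ for some chain $c$ in $U$, and $|\partial c|$ can be kept bounded when $v$ ranges over a bounded set. In particular, every divisor class contains a divisor in $U$.
\end{lem}

\begin{proof}
Choose $g$ distinct points of $U$ whose sum is non-special. By the inverse function theorem, the vectors $I(c)$, with $c$ a sum of $g$ short paths starting at these points, fill a neighbourhood of $0$. It suffices to take integer multiples of these chains.
\end{proof}

\subsection{Integrals of Cauchy type}

Let $f\in\mathcal GC_\mu(\Gamma)$, let $n_j$ be its index on $\Gamma_j$, and let $\kappa=\ind_\Gamma f=\sum n_j$. Choose $t_j\in\Gamma_j$ and a continuous branch of $\log f$ on each $\Gamma_j\setminus\{t_j\}$.

\begin{defn}
The \emph{class of $f$} is $[f]=[T]+\beta_f$, where
\[
T=\sum n_jt_j,\qquad \beta_f(\omega)=-\frac1{2\pi i}\int_\Gamma(\log f)\,\omega .
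\]
\end{defn}

Thus $[f]$ has degree $\kappa$ and consists of the divisors $T+\partial c$ with $I(c)=\beta_f$. The linear map $\varphi\mapsto\beta_{\exp\varphi}$ sends $C_\mu(\Gamma)$ onto $V$, because a non-zero holomorphic differential cannot vanish along $\Gamma$. Hence every divisor class is of the form $[f]$, and in degree zero we can take $\log f\in C_\mu(\Gamma)$.

Let $I(c)=\beta_f$ and fix a point $P_0$ outside $\Gamma$ and $c$. Let $\Omega_P$ be a differential of the third kind whose only poles are $P$ and $P_0$, with residues $1$ and $-1$. We define
\begin{equation}\label{X}
X_c(P)=\exp\left(\frac1{2\pi i}\int_\Gamma(\log f)\,\Omega_P+\int_c\Omega_P\right).
\end{equation}
Since $I(c)=\beta_f$, this does not depend on the choice of $\Omega_P$. The next result is classical (\cite{Zve}). It also shows that $[f]$ depends only on $f$.

\begin{prop}\label{prop:X}
A divisor $D$ in $\Sigma\setminus\Gamma$ belongs to $[f]$ if and only if it is the divisor of a meromorphic function $X$ on $\Sigma\setminus\Gamma$ with boundary values $X^\pm\in\mathcal GC_\mu(\Gamma)$ satisfying $X^+=fX^-$. If $D=T+\partial c$ with $I(c)=\beta_f$, we can take $X=X_c$.
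\end{prop}

\begin{proof}
Let $P$ vary in a small coordinate disc $\Delta$, with coordinate $p$. We can choose $\Omega_P$ holomorphic in $p$, with singular part $dq/(q-p)$ on the diagonal. On $\Gamma\cap\Delta$ write $\log f=\varphi+2\pi in_j\mathbf 1_\gamma$, where $\varphi$ is H\"older continuous and $\gamma$ is the subarc ending at $t_j$; the last term is absent if $\Delta$ contains no $t_j$. Up to a holomorphic factor without zeros, $X_c$ is then equal in $\Delta$ to
\[
\exp\left(\frac1{2\pi i}\int_{\Gamma\cap\Delta}\frac{\varphi(q)\,dq}{q-p}\right)\prod_{a\in\Delta}(a-p)^{m_a},
\qquad\text{where } T+\partial c=\sum m_aa .
\]
The stated properties of $X_c$ follow from the Plemelj-Privalov theorem.

Conversely, let $X$ be given. By Lemma \ref{lem:open} there is $c$ with $I(c)=\beta_f$ and $T+\partial c$ in $\Sigma\setminus\Gamma$. The quotient $X/X_c$ is continuous across $\Gamma$, hence rational, so $\dv X\in[f]$.
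\end{proof}

\section{Divisors and differentials in $\Sigma^\pm$}

In this section $U$ is either $\Sigma^+$ or $\Sigma^-$. Let $W$ be the space of real functions $u$ on $\overline U$ such that $du=\re\omega_u$ for some holomorphic differential $\omega_u$ on the whole of $\Sigma$. Its dimension is at most $2g+1$. We give $W$ the supremum norm and $W^*$ the dual norm. Define $\ell_f,\pi_c\in W^*$ by
\[
\ell_f(u)=u(T)+\re\beta_f(\omega_u),\qquad \pi_c(u)=\re\int_c\omega_u-u(\partial c),
\]
where $c$ is any chain on $\Sigma$ with $\partial c$ in $\overline U$. Adding to $c$ a chain in $\overline U$ does not change $\pi_c$. So the $\pi_c$ are just the period functionals of cycles, and they form a lattice in the hyperplane $\{\ell:\ell(1)=0\}$.

\begin{defn}
We put $\nu_U(f)=\inf_c\|\ell_f-\pi_c\|$, and $\nu_\pm=\nu_{\Sigma^\pm}$.
\end{defn}

This is the least size of a divisor in $U$ representing $[f]$ when real coefficients are allowed, in the following sense.

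\begin{lem}\label{lem:dual}
The number $\nu_U(f)$ is the infimum of $|D+\partial e|$ over the divisors $D$ in $U$ and the real chains $e$ in $U$ such that $[f]=[D]+I(e)$.
\end{lem}

\begin{proof}
Given $D$ and $e$, there is a chain $c$ with $\partial c=D-T$ and $I(c+e)=\beta_f$. Then
\[
(\ell_f-\pi_c)(u)=u(D)+\re\int_e\omega_u=u(D+\partial e),
\]
so $\nu_U(f)\leq|D+\partial e|$.

Conversely, let $\|\ell_f-\pi_c\|<t$. Adding to $c$ a chain in $\overline U$, we may assume that $D=T+\partial c$ is in $U$. The unit ball of $W^*$ is the closed convex hull of the functionals $u\mapsto\pm u(P)$, $P\in U$. Since $W$ is finite-dimensional, there is a real divisor $M$ in $U$ with $|M|\leq t$ and $(\ell_f-\pi_c)(u)=u(M)$ for all $u\in W$. Taking $u=1$ gives $\deg M=\deg D$, so $M=D+\partial e$ for a real chain $e$ in $U$.

It follows that $\re(\beta_f-I(c+e))$ vanishes at every $\omega$ whose real part is exact in $U$. By linear algebra it equals $\re I(z)$ for a real cycle $z$ in $U$. A complex linear functional is determined by its real part, so $\beta_f=I(c+e+z)$. Hence $[f]=[D]+I(e+z)$ and $|D+\partial(e+z)|\leq t$.
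\end{proof}

To return to integer coefficients we use the Hobby-Rice theorem (\cite{HR}): given $n$ real integrable functions on an interval, one can cut the interval at no more than $n$ points and divide the pieces into two families over which each function has the same integral.

\begin{lem}\label{lem:half}
Let $D$ be a divisor and $e$ a chain, both in $U$. There is a chain $e'$ in $U$ such that
\[
I(e')=\tfrac12I(e),\qquad |D+\partial e'|\leq\tfrac12|2D+\partial e|+2g .
\]
\end{lem}

\begin{proof}
The divisor $E=2D+\partial e$ has even degree, so $|E|=2m$. Suppose first that $m\geq1$. Write $E=\sum_{i=1}^m(s_iP_i+s_i'P_i')$ with $s_i,s_i'=\pm1$. Choose paths $\gamma_i$ in $U$ from $P_i$ to $P_i'$ and put
\[
\gamma=\sum\gamma_i,\qquad F=\sum\Big(\frac{s_i+1}2P_i+\frac{s_i'-1}2P_i'\Big).
\]
Then $E=2F+\partial\gamma$. In particular $\deg F=\deg D$, so $F=D+\partial a$ for a chain $a$ in $U$. The cycle $e-2a-\gamma$ is homologous in $U$ to a loop based at $P_1$. Inserting this loop in $\gamma_1$, we may assume that $I(e)=2I(a)+I(\gamma)$.

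Parametrize $\gamma_1,\dots,\gamma_m$ by consecutive intervals, and apply the Hobby-Rice theorem to the real and imaginary parts of a basis of holomorphic differentials. With at most $2g$ cuts we obtain $\gamma=\gamma'+\gamma''$, where $I(\gamma')=I(\gamma'')$.

Consider the two divisors $F+\partial\gamma'$ and $F+\partial\gamma''$. Each $P_i$ contributes to them the coefficients $(s_i+1)/2$ and $(s_i-1)/2$, in some order; one of these is $0$ and the other is $\pm1$. The same holds for each $P_i'$. Each cut contributes at most one point to each divisor. Therefore
\[
|F+\partial\gamma'|+|F+\partial\gamma''|\leq|E|+4g,
\]
and one of the chains $a+\gamma'$, $a+\gamma''$ has the required properties.

If $m=0$, we take $F=0$ and let $\gamma$ be a single loop. The same construction gives $|\partial\gamma'|\leq2g+1$, and $|\partial\gamma'|$ is even.
\end{proof}

\begin{thm}\label{thm:round}
Let $D$ be a divisor and $e$ a real chain, both in $U$. For every $\eta>0$ there is a chain $e'$ in $U$ with $I(e')=I(e)$ and
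\[
|D+\partial e'|\leq|D+\partial e|+4g+\eta .
\]
\end{thm}

\begin{proof}
Replace the coefficients of $2^ke$ by their integer parts. The resulting error in $I(2^ke)$ is bounded independently of $k$, and we correct it by Lemma \ref{lem:open}. This gives a chain $e_k$ in $U$ with
\[
I(e_k)=2^kI(e),\qquad|2^kD+\partial e_k|\leq2^k|D+\partial e|+C,
\]
where $C$ does not depend on $k$. Apply Lemma \ref{lem:half} successively with the divisors $2^{k-1}D,\dots,2D,D$. We arrive at a chain $e'$ with $I(e')=I(e)$ and
\[
|D+\partial e'|\leq|D+\partial e|+2^{-k}C+2g\,(1+2^{-1}+\dots+2^{1-k}).
\]
It remains to take $k$ large.
\end{proof}

Our examples use a standard degeneration (cf.\ \cite{Fay}), for which we prove the estimate that we need. Let $Y$ be a compact Riemann surface, not necessarily connected, with finitely many marked points arranged in pairs. Take disjoint coordinate discs $\{|\zeta|<1\}$ centred at these points. Remove the discs $\{|\zeta|<\varepsilon\}$ to obtain $Y_\varepsilon$, and glue paired boundary circles by $\zeta\zeta'=\varepsilon^2$. We assume that the resulting surface $\Sigma_\varepsilon$ is connected.

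A family of paths in $Y_\varepsilon$ is \emph{tame} if each path consists of a bounded number of pieces of three kinds: radial segments in the discs, arcs of circles $|\zeta|=\mathrm{const}$, and arcs of bounded length outside the discs $\{|\zeta|<\frac12\}$.

\begin{lem}\label{lem:plumb}
Let $\alpha$ be a holomorphic differential on $Y$. There are holomorphic differentials $\omega_\varepsilon$ on $\Sigma_\varepsilon$ such that:
\begin{itemize}
\item[(i)] the period of $\re\omega_\varepsilon$ over a cycle is the integral of $\re\alpha$ over the chain on $Y$ obtained by prolonging its pieces, inside the removed discs, to the marked points;
\item[(ii)] $\int(\omega_\varepsilon-\alpha)=O(\varepsilon\log(1/\varepsilon))$, uniformly over any tame family of paths.
\end{itemize}
\end{lem}

\begin{proof}
In each disc write $\alpha=dh$ with $h(0)=0$. Let $\chi$ be smooth, equal to $1$ for $|\zeta|\leq2$ and to $0$ for $|\zeta|\geq3$. The form
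\[
\alpha_\varepsilon=\alpha-\sum d\big(\chi(\zeta/\varepsilon)h\big)
\]
vanishes for $|\zeta|\leq2\varepsilon$, so it defines a smooth closed form on $\Sigma_\varepsilon$. In the $L^2$ norm, $\|\alpha_\varepsilon-\alpha\|=O(\varepsilon)$. Let $\re\omega_\varepsilon$ be the harmonic form cohomologous to $\re\alpha_\varepsilon$. Then (i) holds.

The exact form $\re(\omega_\varepsilon-\alpha_\varepsilon)$ is orthogonal to the co-closed forms $\re\omega_\varepsilon$ and $*\im\alpha_\varepsilon$. Since $\re\alpha+*\im\alpha=0$, we get
\[
\|\re(\omega_\varepsilon-\alpha_\varepsilon)\|\leq\|\re\alpha_\varepsilon+*\im\alpha_\varepsilon\|=O(\varepsilon).
\]
Hence the holomorphic form $\omega_\varepsilon-\alpha$ has norm $O(\varepsilon)$ on $Y_\varepsilon$. The same holds on each collar $\varepsilon/2<|\zeta|\leq\varepsilon$, where both terms have norm $O(\varepsilon)$. By the mean value inequality, $|\omega_\varepsilon-\alpha|\leq C\varepsilon|d\zeta|/|\zeta|$ for $\varepsilon\leq|\zeta|\leq\frac12$, and $\omega_\varepsilon-\alpha=O(\varepsilon)$ on the rest of $Y_\varepsilon$. Integrating, we obtain (ii).
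\end{proof}

\section{Holomorphic $\Sigma$-factorization}

We first describe all the possible middle factors.

\begin{thm}\label{thm:struct}
Every $f\in\mathcal GC_\mu(\Gamma)$ has a holomorphic $\Sigma$-factorization. A rational function $r$ is the middle factor of such a factorization if and only if
\[
\dv r=D_+-D_-,\qquad D_\pm\in[f],\qquad D_\pm\text{ in }\Sigma^\pm .
\]
If $D_\pm=T+\partial c_\pm$ with $I(c_\pm)=\beta_f$ then, up to constant multiples,
\begin{equation}\label{factors}
f_+=X_{c_-}^+,\qquad r=X_{c_+}/X_{c_-},\qquad f_-=1/X_{c_+}^- ,
\end{equation}
with $X_c$ given by (\ref{X}). Consequently
\[
N_\pm(f)=\min\{|D|:D\in[f],\ D\text{ in }\Sigma^\pm\},\qquad d(f)=\tfrac12\big(N_+(f)+N_-(f)\big).
\]
\end{thm}

\begin{proof}
Divisors $D_\pm$ exist by Lemma \ref{lem:open}. By Proposition \ref{prop:X}, the function $r$ in (\ref{factors}) is rational with divisor $D_+-D_-$. Moreover $f_\pm\in\mathcal GC_\mu^\pm(\Gamma)$ and $f_-rf_+=X_{c_+}^+/X_{c_+}^-=f$.

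Conversely, given (\ref{fact}), write $\dv r=D_+-D_-$ with $D_\pm$ in $\Sigma^\pm$. The function $X$ equal to $rf_+$ in $\Sigma^+$ and to $1/f_-$ in $\Sigma^-$ has divisor $D_+$ and satisfies $X^+=fX^-$. So $D_+\in[f]$, and $D_-$ is linearly equivalent to $D_+$. Finally, $2\deg r=|D_+|+|D_-|$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every $f\in\mathcal GC_\mu(\Gamma)$,
\[
\nu_\pm(f)\leq N_\pm(f)\leq\nu_\pm(f)+4g .
\]
In particular $0\leq d(f)-\frac12(\nu_+(f)+\nu_-(f))\leq4g$.
\end{thm}

\begin{proof}
The lower bound is Lemma \ref{lem:dual} with $e=0$. For the upper bound, let $D$ and $e$ be as in that lemma, and let $e'$ be given by Theorem \ref{thm:round}. Then $D+\partial e'$ is a divisor in $\Sigma^\pm$ belonging to $[f]$, so $N_\pm(f)\leq|D+\partial e|+4g+\eta$. We take the infimum over $D$, $e$ and $\eta$.
\end{proof}

The constant in the inequality for $N_\pm$ cannot be lowered.

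\begin{thm}\label{thm:sharp}
For all $g\geq1$, $\kappa\in\mathbb Z$ and $\eta>0$, there are a surface $\Sigma$ of genus $g$, a Jordan curve $\Gamma$ and a function $f$ of index $\kappa$ such that
\[
\nu_+(f)<|\kappa|+\eta,\qquad N_+(f)\geq|\kappa|+4g .
\]
\end{thm}

\begin{proof}
Replacing $f$ by $1/f$, we may assume that $\kappa\geq0$. Put $\rho=1/(8g+2\kappa)$, and fix $\theta\in\,]0,\frac14[$ with $4g\theta/\rho<\eta$.

Let $Y$ consist of a sphere and $g$ copies of $\mathbb C/(\mathbb Z+i\mathbb Z)$, with coordinates $z_1,\dots,z_g$. Pair the origin of each torus, where $\zeta=3z_j$, with a point of the sphere. The surface $\Sigma=\Sigma_\varepsilon$ has genus $g$. Apply Lemma \ref{lem:plumb} to the $2g$ differentials $dz_j$ and $-i\,dz_j$, each extended by zero to the other components. We obtain $\omega_1,\dots,\omega_{2g}$. By part (i) of the lemma, the map $v\mapsto(\re v(\omega_k))_k$ identifies $V$ with $\mathbb R^{2g}$ and $L$ with $\mathbb Z^{2g}$. Let $\mathbf e_k$ be the standard basis vectors.

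We construct a tree in $\Sigma$. In each torus take the parts of the segments $[0,\rho]$ and $[0,i\rho]$ outside the removed disc, together with the quarter of the gluing circle that joins them. Connect these quarter circles to a point $P_0$ of the sphere by tame arcs meeting only at $P_0$. Let $A(P)\in\mathbb R^{2g}$ be the image under $I$ of the path from $P_0$ to $P$ in the tree. By Lemma \ref{lem:plumb}(ii), as $\varepsilon\to0$, all the values of $A$ are within $o(1)$ of the star
\[
S=\bigcup_{k=1}^{2g}[0,\rho]\,\mathbf e_k .
\]
Also, the paths $\gamma_k$ from $P_0$ to the tips of the segments satisfy $I(\gamma_k)=\rho\mathbf e_k+o(1)$. Let $\Sigma^+$ be a smoothly bounded disc containing the tree, so thin that the continuation of $A$ to $\Sigma^+$ still takes values within $o(1)$ of $S$. Choose $f$ with
\[
[f]=[\kappa P_0]+v,\qquad v=-\theta\,(1,\dots,1).
\]

We have $v=-\sum m_kI(\gamma_k)$ with $m_k=\theta/\rho+o(1)$. By Lemma \ref{lem:dual}, $\nu_+(f)\leq\kappa+4g\theta/\rho+o(1)$, which is less than $\kappa+\eta$ for small $\varepsilon$.

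Suppose that $E-E'\in[f]$, where $E$ and $E'$ are effective divisors in $\Sigma^+$ and $\deg E'\leq2g-1$. Then $A(E)-A(E')-v\in\mathbb Z^{2g}$. Each coordinate of this vector has modulus at most $(4g+\kappa)\rho+\theta+o(1)<1$, so the vector is zero. Since $A_k(E)\geq-o(1)$, we get $A_k(E')\geq\theta-o(1)$ for every $k$. Hence, for each $k$, some point of $E'$ has $A_k\geq\theta/(2g)$. But a point close to $S$ has at most one coordinate this large, so $\deg E'\geq2g$, a contradiction. Therefore $N_+(f)\geq\kappa+4g$.
\end{proof}

\begin{rem}\label{rem:disc}
Theorem \ref{thm:struct} does not require $\Sigma^\pm$ to be connected. If $U=\Sigma^\pm$ has $s$ components, we define $W$, $\ell_f$, $\pi_c$ and $\nu_U$ by the same formulas. Then $W$ contains the locally constant functions, and Lemma \ref{lem:dual} holds with the same proof. In Lemma \ref{lem:half} we pair the points within each component, and use one loop in each component that $E$ does not meet. This adds at most $s$ to the estimate, so Theorem \ref{thm:main} holds for $N_\pm$ with $4g+2s$ in place of $4g$.
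\end{rem}

\section{$\Sigma$-factorization on symmetric surfaces}

We say that $(\Sigma,\Gamma)$ is \emph{symmetric} if $\Gamma$ is the fixed set of an antiholomorphic involution $P\mapsto\overline P$; equivalently, $\Sigma$ is the double of $\Sigma^+$. Then $\Gamma$ has at most $g+1$ components, called \emph{ovals}. It has exactly $g+1$ if and only if $\Sigma^+$ is planar, and in this case $\Sigma$ is called an \emph{M-curve}.

We start with an M-curve with ovals $\Gamma_0,\dots,\Gamma_g$. A holomorphic differential is \emph{real} if it is real along $\Gamma$. Its sign at a point of $\Gamma$ is its sign on the positive tangent vector. If $\eta$ is real then, since $\Sigma^+$ is planar, $\im\eta$ has a primitive on $\overline{\Sigma^+}$, which is constant on each oval. By the maximum principle and a dimension count, there is a basis $\eta_1,\dots,\eta_g$ of real differentials with $\im\eta_j=dh_j$, where $h_j$ is the harmonic measure of $\Gamma_j$ in $\Sigma^+$.

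The homology of $\Sigma$ is generated by the ovals and by the doubles of arcs from $\Gamma_0$ to $\Gamma_j$. In this basis, therefore, $L=L_0+2i\mathbb Z^g$ with $L_0$ a lattice in $\mathbb R^g$. We write the Abel map with base point on $\Gamma_0$ as
\[
A=y+ix,\qquad y\in\mathbb R^g/L_0,\quad x\in\mathbb R^g/2\mathbb Z^g .
\]
A divisor class is determined by its degree, $x$ and $y$. We have $A(\overline P)=\overline{A(P)}$, and $x_j=h_j$ on $\overline{\Sigma^+}$. In particular $x=\mathbf e_j$ on $\Gamma_j$ for $j\geq1$, and $x=0$ on $\Gamma_0$.

The first of the next two lemmas is well known (cf.\ \cite{Hui}). The second is a version with signs of a deformation argument used for separating morphisms (cf.\ \cite{Ahl,KS}).

\begin{lem}\label{lem:ovals}
\begin{itemize}
\item[(i)] A non-zero real differential is strictly positive on some oval and strictly negative on another.
\item[(ii)] For any signs $s_j=\pm1$, the map $(Q_1,\dots,Q_g)\mapsto y(\sum s_jQ_j)$ sends $\Gamma_1\times\dots\times\Gamma_g$ onto $\mathbb R^g/L_0$.
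\end{itemize}
\end{lem}

\begin{proof}
For (i), apply Hopf's boundary lemma on the ovals where the primitive of $\im\eta$ attains its minimum and its maximum. By (i), no non-zero real differential vanishes at all the $Q_j$. So the map in (ii) is a local diffeomorphism, and its image is open and closed.
\end{proof}

\begin{lem}\label{lem:push}
Let $P_1,\dots,P_n\in\overline{\Sigma^+}$, not necessarily distinct, include a point of each of $\Gamma_1,\dots,\Gamma_g$, and let $s_i=\pm1$. Suppose that $\eta=0$ is the only real differential such that
\begin{equation}\label{farkas}
\eta(P_i)=0\ \text{ for }P_i\in\Sigma^+,\qquad s_i\eta(P_i)\geq0\ \text{ for }P_i\in\Gamma .
\end{equation}
Then $\sum s_iP_i$ is linearly equivalent to $\sum s_iP_i'$ for some $P_1',\dots,P_n'\in\Sigma^+$.
\end{lem}

\begin{proof}
Take a local coordinate at each $P_i$, chosen so that $\Sigma^+$ is the upper half-plane when $P_i\in\Gamma$. The map $\Phi(P_1',\dots,P_n')=A(\sum s_iP_i')$ has differential $v\mapsto\sum v_iw_i$ at $(P_1,\dots,P_n)$, where $w_i=s_i(\eta_j(P_i))_j$. The vector $w_i$ is real when $P_i\in\Gamma$. By Lemma \ref{lem:ovals}(i) these real vectors span $\mathbb R^g$, so $\Phi$ is a submersion at this point.

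The vectors $\im\sum v_iw_i$, with $\im v_i\geq0$ whenever $P_i\in\Gamma$, form a finitely generated convex cone in $\mathbb R^g$. Its dual cone is described by (\ref{farkas}) and is zero, so the cone is all of $\mathbb R^g$. In particular it contains $-\sum_{P_i\in\Gamma}w_i$. Hence there is $v$ with $\im\sum v_iw_i=0$ and $\im v_i>0$ for all $P_i\in\Gamma$. Changing the real parts of these $v_i$, we obtain $\sum v_iw_i=0$. Then $v$ is tangent to the fibre of $\Phi$, and a curve in the fibre with velocity $v$ enters $(\Sigma^+)^n$.
\end{proof}

\begin{thm}\label{thm:M}
Let $\Sigma$ be an M-curve of genus $g\geq2$. If $\ind_\Gamma f=0$, then $N_\pm(f)\leq2g$ and $d(f)\leq2g$. On every hyperelliptic M-curve, equality holds for some $f$.
\end{thm}

\begin{proof}
By symmetry, it suffices to represent a given class of degree zero, with coordinates $(x,y)$, by a divisor $D$ in $\Sigma^+$ with $|D|\leq2g$. We distinguish four cases. The first uses Jacobi inversion on the double to prescribe harmonic measures, as in \cite{Wid}.

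\emph{Case 1: $x$ is not integral.} Let $x'=x+(1,\dots,1)$ and $t=2ix'$, so that $t\neq0$ in $\mathbb C^g/L$. Let $\Theta$ be the image under $A$ of the effective divisors of degree $g-1$. It is an irreducible hypersurface which no non-zero translation preserves. Therefore
\[
Z=A(\Sigma)+\big(\Theta\cap(\Theta+t)\big)
\]
is an analytic set of dimension at most $g-1$. The real torus $\{\im z=x'\}$ is not contained in any proper analytic subset. So it contains a point $z=A(E)\notin Z$, where $E$ is a non-special sum of $g$ distinct points.

No point $P$ of $E$ lies on $\Gamma$. Otherwise $P$ would also belong to $\overline E$, whose image is $\overline z=z-t$. This would give $z-A(P)\in\Theta\cap(\Theta+t)$, that is, $z\in Z$.

Replace each point $P$ of $E$ lying in $\Sigma^-$ by $-\overline P$. We obtain $\sum_{j=1}^gs_jP_j$ with $P_j\in\Sigma^+$, and its $x$-coordinate is still $x'$. By Lemma \ref{lem:ovals}(ii) there are $Q_j\in\Gamma_j$ such that $\sum s_j(P_j-Q_j)$ is in the given class. A real differential vanishing at all the $P_j$ vanishes on $E$, and so is zero. Thus Lemma \ref{lem:push} applies.

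\emph{Case 2: $x=0$.} By Lemma \ref{lem:ovals}(ii) the class contains $\sum_{j=1}^g(P_j-Q_j)$ with $P_j,Q_j\in\Gamma_j$. A differential satisfying (\ref{farkas}) has a zero on each of $\Gamma_1,\dots,\Gamma_g$, so it is zero by Lemma \ref{lem:ovals}(i). Again Lemma \ref{lem:push} applies.

In the remaining cases $x$ is integral and non-zero modulo $2$. By Lemma \ref{lem:ovals}(ii) the class contains a divisor $D_0$ in $\Gamma$. Its degree on $\Gamma_j$ is congruent to $x_j$ modulo $2$, where $x_0=x_1+\dots+x_g$. At least two of these degrees are odd. After renumbering the ovals we may assume that $x_1$ and $x_2$ are odd.

\emph{Case 3: $\Sigma$ is not hyperelliptic.} Here $g\geq3$. By the general position theorem (\cite{ACGH}, Chapter III), a general hyperplane meets the canonical curve in $2g-2$ distinct points, any $g-1$ of which are linearly independent. The product $\Gamma_0\times\Gamma_3\times\dots\times\Gamma_g$ is Zariski dense in $\Sigma^{g-1}$, so some such hyperplane is spanned by one point from each of these $g-1$ ovals. It corresponds to a real differential $\eta_0$. As $\eta_0$ has an even number of zeros on each oval, it has exactly two on each of $\Gamma_0,\Gamma_3,\dots,\Gamma_g$ and no others. By Lemma \ref{lem:ovals}(i), it has opposite signs on $\Gamma_1$ and $\Gamma_2$.

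Select $g$ zeros $P_1,\dots,P_g$ of $\eta_0$, with $m_j$ of them on $\Gamma_j$, so that
\[
m_0\equiv x_0,\qquad m_j\equiv x_j+1\quad(j\geq3)\pmod2 .
\]
This is possible. Indeed, the number $k$ of odd $m_j$ satisfies $k\equiv g\pmod 2$ and $k\leq g-1$, hence $k\leq g-2$, and the attainable totals are $k,k+2,\dots,2g-2-k$.

The evaluations at the $P_i$ have rank $g-1$ and satisfy a relation $\sum a_i\eta(P_i)=0$ with all $a_i$ real and non-zero. Let $s_i$ be the sign of $a_i$; we may assume that $s=\sum s_i\geq0$. Since $s\leq g$, $s\equiv g\pmod2$ and $g\geq3$, we have $|s-2|\leq g-2$. So there are signs $s_1',\dots,s_g'$ with $s_1'=s_2'=-1$ and $s+\sum s_j'=0$. By Lemma \ref{lem:ovals}(ii), the class contains
\[
\sum_{i=1}^gs_iP_i+\sum_{j=1}^gs_j'Q_j\qquad\text{for some }Q_j\in\Gamma_j .
\]
Let $\eta$ satisfy (\ref{farkas}) for these $2g$ points. The relation forces $\eta(P_i)=0$ for all $i$, so $\eta$ is a multiple of $\eta_0$. Since $\eta(Q_1)\leq0$ and $\eta(Q_2)\leq0$, it is zero. Lemma \ref{lem:push} applies once more.

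\emph{Case 4: $\Sigma$ is hyperelliptic.} The hyperelliptic involution $\iota$ commutes with conjugation, so the projection to the sphere maps $\Gamma$ into a circle. If $\Gamma$ contained no branch point, each oval would cover this circle and there would be at most two ovals. Hence there is a branch point $B\in\Gamma$. Since $\iota$ preserves $\Gamma$ and has derivative $-1$ at $B$, it interchanges $\Sigma^+$ and $\Sigma^-$.

The line bundle of $D_0+2gB$ is real and has degree $2g$, so it has no base points. By the Riemann-Roch theorem, its sections fail to separate two points $P,P'$ only if $P+P'\sim D_0+2B$. This happens for at most one pair, because $D_0\not\sim0$. A general real section $\sigma$ therefore has simple zeros, at which the evaluation functionals are pairwise non-proportional. Its zeros off $\Gamma$ come in conjugate pairs, so it has an even number of zeros on $\Gamma$.

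Let $\sigma'$ be a real section which does not vanish at these zeros, and let $t>0$ be small. Near a zero $P\in\Gamma$ of $\sigma$, the section $\sigma+it\sigma'$ has a zero in $\Sigma^+$ or in $\Sigma^-$, according to the sign of $\sigma'(P)/d\sigma(P)$. Join $\sigma'$ to $-\sigma'$ by a path of real sections along which these signs change one at a time. At some stage exactly half of them are positive. This gives $D_0+2gB\sim E_++E_-$, with $E_\pm$ effective of degree $g$ in $\Sigma^\pm$. As $E_-+\iota E_-\sim2gB$, we can take $D=E_+-\iota E_-$.

\emph{Equality.} On a hyperelliptic M-curve, take $B$ as above, $P\in\Sigma^+$ and $[f]=[B-P]$. Let $D=E-E'\in[f]$, where $E$ and $E'$ are effective, disjoint and off $\Gamma$. Then
\[
E+\iota E'+P\sim(|D|+1)B,
\]
and the left-hand side does not contain $B$. So the odd number $|D|+1$ is not a Weierstrass gap at $B$. The gaps are $1,3,\dots,2g-1$, and therefore $|D|\geq2g$.
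\end{proof}

Hyperelliptic M-curves exist in every genus: take $2g+2$ real branch points, and let $\Gamma$ be the real locus. For other indices we have the following.

\begin{cor}\label{cor:M}
Let $\Sigma$ be an M-curve of genus $g\geq2$ and let $\kappa=\ind_\Gamma f$.
\begin{itemize}
\item[(i)] We have $|\kappa|\leq d(f)\leq|\kappa|+2g$. The upper bound is optimal for $|\kappa|\leq1$.
\item[(ii)] If $|\kappa|\geq3g+1$, then $d(f)=|\kappa|$. This equality fails for some $f$ with $\kappa=2g$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that $\kappa\geq0$. For (i), apply Theorem \ref{thm:M} to $[f]-[\kappa P]$ with $P\in\Sigma^\pm$. For $[f]=[B]$ on a hyperelliptic M-curve, the last argument of the previous proof gives $E+\iota E'\sim|D|B$ with $|D|$ odd, so $|D|\geq2g+1$.

For (ii), take paths $\gamma_j:[0,1]\to\overline{\Sigma^+}$ from $\Gamma_0$ to $\Gamma_j$. The map $(a_j)\mapsto x(2\sum\gamma_j(a_j))$ induces a map $(\mathbb R/\mathbb Z)^g\to\mathbb R^g/2\mathbb Z^g$ of degree one, which is therefore onto. By Lemma \ref{lem:ovals}(ii), $[f]$ contains
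\[
(\kappa-3g)Q_0+\sum_{j=1}^g\big(2\gamma_j(a_j)+Q_j\big)\qquad\text{for some }a_j\text{ and }Q_j\in\Gamma_j .
\]
This divisor is effective and meets every oval, so Lemmas \ref{lem:ovals}(i) and \ref{lem:push} give $N_+(f)=\kappa$. By symmetry $N_-(f)=\kappa$. On the other hand, if $D\neq0$ is effective in $\Sigma^+$ and $x(D)=0$, then $h_j(D)\geq2$ for $j=1,\dots,g$. Since $h_1+\dots+h_g<1$ in $\Sigma^+$, this forces $\deg D>2g$.
\end{proof}

The index from which $d(f)=|\kappa|$ always holds thus lies between $2g+1$ and $3g+1$. We have not determined its exact value for $g\geq2$. We show next that planarity cannot be dropped from Theorem \ref{thm:M}.

\begin{thm}\label{thm:unb}
The degree $d(f)$, for $\log f\in C_\mu(\Gamma)$, is unbounded in each of the following families:
\begin{itemize}
\item[(i)] the symmetric pairs $(\Sigma,\Gamma)$ of any fixed topological type with $\Sigma^+$ not planar;
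\item[(ii)] the surfaces $\tau^2=\mathfrak p(\xi)$ of any fixed genus $g\geq2$, with $\mathfrak p>0$ on $\mathbb R$ and $\Gamma$ the pullback of $\dot{\mathbb R}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $Y_-$ be a closed surface of the genus prescribed for $\Sigma^+$. Take a holomorphic differential $\alpha\neq0$ on $Y_-$ whose real part has integer periods. Mark one point for each oval, all on one level arc of a local primitive of $\re\alpha$. Then
\begin{equation}\label{integral}
\re\int\alpha\in\mathbb Z\quad\text{along every path joining marked points.}
\end{equation}
Let $Y_+$ be the mirror image of $Y_-$, put $\alpha=0$ on $Y_+$, and pair each marked point with its image. The surface $\Sigma_\varepsilon$ is symmetric of the given type, and we let $\Sigma^+$ be the half coming from $Y_+$.

By Lemma \ref{lem:plumb}(i), the periods of $\re\omega_\varepsilon$ are integers, not all zero, and they vanish on the cycles in $\Sigma^+$. By part (ii) of that lemma, $\re\omega_\varepsilon$ has a primitive $u\in W$ with $\|u\|=O(\varepsilon\log(1/\varepsilon))$. Choose $f$ with $\log f\in C_\mu(\Gamma)$ and $\re\beta_f(\omega_\varepsilon)=\frac12$. Then $\ell_f(u)=\frac12$, while $\pi_c(u)\in\mathbb Z$ for all $c$. Hence
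\[
2d(f)\geq\nu_+(f)\geq\frac1{2\|u\|}\longrightarrow\infty\qquad(\varepsilon\to0).
\]

(ii) Take for $Y_-$ the curve $w^2=z^{g+1}-1$, which has positive genus, and mark its points at infinity. If $g$ is even there is one such point, and we take $\zeta=(2/z)^{1/2}$. If $g$ is odd there are two, and we take $\zeta=2/z$. Their difference is a torsion class, as the divisor of $w+z^{(g+1)/2}$ shows. So in both cases (\ref{integral}) holds for a non-zero integer multiple of any $\alpha\neq0$ whose real part has integer periods, and the proof of (i) applies.

Here $\Sigma_\varepsilon$ is the double of a region $\{|z|<R\}$ of $Y_-$. The function $z$ extends to it by reflection, as a double covering of the sphere branched at the $(g+1)$-th roots of unity and at their reflections in $|z|=R$. A M\"obius map from this circle onto $\dot{\mathbb R}$ gives the stated form.
\end{proof}

We end this section with the torus (\ref{torus}). As in \cite{CM}, the coordinate $z$ with $dz=k_0\,d\xi/(i\tau)$ identifies it with $\mathbb C/(4K\mathbb Z+2iK'\mathbb Z)$, where $K$ and $K'$ are complete elliptic integrals, and identifies $\Sigma^\pm$ with $\{0<\pm\re z<2K\}$. The class $[f]$ is determined by $\kappa$ and by the point
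\[
b_f=\sum_jn_jz(t_j)+\frac{k_0}{2\pi}\int_\Gamma\frac{\log f}\tau\,d\xi
\]
of this torus. Put $x_f=\re b_f/(2K)\in\mathbb R/2\mathbb Z$.

\begin{thm}\label{thm:torus}
For the torus (\ref{torus}) and any $f\in\mathcal GC_\mu(\Gamma)$:
\begin{itemize}
\item[(i)] if $\kappa=0$, then $d(f)=0$ for $b_f=0$, $d(f)=4$ for $x_f=1$, and $d(f)=2$ otherwise;
\item[(ii)] if $|\kappa|=1$, then $d(f)=3$ for $x_f\in\{0,1\}$, and $d(f)=2$ otherwise;
\item[(iii)] if $|\kappa|=2$, then $d(f)=4$ for $x_f=0$, and $d(f)=2$ otherwise;
\item[(iv)] if $|\kappa|\geq3$, then $d(f)=|\kappa|$.
\end{itemize}
\end{thm}

\begin{proof}
Let $E$ and $E'$ range over the effective divisors in $\Sigma^+$ of degrees $m$ and $n$, where $m-n=\kappa$ and $m+n\geq1$. The values $z(E)-z(E')$ fill the strip $-n<\re z/(2K)<m$. For $\Sigma^-$ they fill the opposite strip. If $m+n\geq3$, each strip covers the torus. If $m+n=2$, each omits exactly the circle $\re z/(2K)\equiv m\pmod 2$. If $m+n=1$, the two strips are disjoint, and together they omit exactly the points where $\re z/(2K)$ is an integer. This determines $N_\pm(f)$, and Theorem \ref{thm:struct} gives $d(f)$.
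\end{proof}

In case (i), choose the representative of $b_f$ with $|\re b_f|\leq2K$. Put $k=2$ if $|\re b_f|=2K$, and $k=1$ otherwise. Writing $\langle z\rangle$ for the point with coordinate $z$, a factorization of least degree is given by (\ref{factors}) with
\[
D_\pm=k\,\Big\langle\pm K+\frac{b_f}{2k}\Big\rangle-k\,\Big\langle\pm K-\frac{b_f}{2k}\Big\rangle .
\]
For comparison, the middle factor in \cite[Theorem 4.2]{CM} has degree $4$ when $K\leq|\re b_f|<2K$, and degree $6$ when $|\re b_f|=2K$.

\section{$\Sigma$-factorization and Riemann-Hilbert problems}

Let $\mathfrak p_1,\mathfrak p_2$ be polynomials of degree $g+1$. We assume that $\mathfrak p=\mathfrak p_1\mathfrak p_2$ has simple, non-real zeros, with at least one in each half-plane. Let $\Sigma$ be the surface $\tau^2=\mathfrak p(\xi)$ and let $\Gamma$ be the pullback of $\dot{\mathbb R}$. Consider the commutative group of Daniele-Khrapkov matrices
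\begin{equation}\label{DK}
G=\begin{bmatrix}a&b\\ b\,\mathfrak p_1/\mathfrak p_2&a\end{bmatrix}\in\mathcal G\big(C_\mu(\dot{\mathbb R})^{2\times2}\big).
\end{equation}
As in \cite{CSS,CM}, sending $G$ to its \emph{$\Sigma$-symbol} $f=a+b\tau/\mathfrak p_2$ is an isomorphism onto $\mathcal GC_\mu(\Gamma)$. Its inverse is
\[
\varphi_1(\xi)+\tau\varphi_2(\xi)\longmapsto\varphi_1\,\mathrm{Id}+\varphi_2J,\qquad J=\begin{bmatrix}0&\mathfrak p_2\\ \mathfrak p_1&0\end{bmatrix}.
\]

A \emph{commutative factorization} is a representation $G=G_-RG_+$ with all factors of the form (\ref{DK}), where $R$ is rational, and $G_\pm$ and their inverses extend analytically to the half-planes $\mathbb C^\pm$. It reduces the RH problem $G\phi_+=\phi_-+\psi$ to the problem
\[
R\,(G_+\phi_+)=G_-^{-1}\phi_-+G_-^{-1}\psi
\]
with rational coefficient. In particular $G$ and $R$ have the same partial indices. The size of the reduced problem is measured by the McMillan degree of $R$. This is the sum over $\xi_0\in\mathbb C$ of $\dim\big((\mathcal O^2+R\mathcal O^2)/\mathcal O^2\big)$, where $\mathcal O$ is the ring of holomorphic germs at $\xi_0$.

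\begin{thm}\label{thm:matrix}
Every matrix (\ref{DK}) has a commutative factorization. The least McMillan degree of its middle factor is $d(f)$, where $f$ is the $\Sigma$-symbol of $G$. It therefore exceeds $\frac12(\nu_+(f)+\nu_-(f))$ by at most $4g$.
\end{thm}

\begin{proof}
Fix $\xi_0\in\mathbb C$. Since $\mathfrak p$ has simple zeros, the ring of germs holomorphic at the points of $\Sigma$ above $\xi_0$ is $\mathcal B=\mathcal O+\tau\mathcal O$. Since $\mathfrak p_1$ and $\mathfrak p_2$ have no common zero, $J(\xi_0)$ has a cyclic vector $v$. The map $\varphi_1+\tau\varphi_2\mapsto\varphi_1v+\varphi_2Jv$ is then an isomorphism $\mathcal B\to\mathcal O^2$. It turns multiplication by a meromorphic germ into multiplication by the corresponding matrix.

Thus a matrix is holomorphic at $\xi_0$ if and only if its symbol is holomorphic above $\xi_0$. It follows that the commutative factorizations of $G$ correspond to the holomorphic $\Sigma$-factorizations of $f$. Moreover $(\mathcal O^2+R\mathcal O^2)/\mathcal O^2\cong(\mathcal B+r\mathcal B)/\mathcal B$, whose dimension is the number of poles of $r$ above $\xi_0$. So the McMillan degree of $R$ is $\deg r$, and Theorems \ref{thm:struct} and \ref{thm:main} apply.
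\end{proof}

\emph{\underline{Example 1.}} In connection with Lax equations, \cite{CM} considers
\[
G=\exp\left(t\begin{bmatrix}0&\frac{\xi-ik_0}{\xi+i}\\[2pt] \frac{\xi+ik_0}{\xi-i}&0\end{bmatrix}\right),\qquad t\in\mathbb R .
\]
Its symbol on the torus (\ref{torus}) is $f=\exp(t\tau/(\xi^2+1))$, for which $\kappa=0$ and $b_f=k_0t$. By Theorem \ref{thm:torus}, the least McMillan degree of $R$ is $0$ for $k_0t\in4K\mathbb Z$, is $4$ for $k_0t\in2K+4K\mathbb Z$, and is $2$ at all other times.

\vspace{0.2cm}

\emph{\underline{Example 2.}} Fix $g\geq2$ and take the surfaces and functions of Theorem \ref{thm:unb}(ii). Holomorphic differentials are odd under $\tau\mapsto-\tau$, so removing the even part of $\log f$ does not change $\beta_f$. The corresponding matrices then have determinant $1$. Thus, for each fixed even degree $\deg\mathfrak p\geq6$, there are polynomials $\mathfrak p>0$ and matrices (\ref{DK}) with $\det G=1$ for which the least McMillan degree of $R$ is arbitrarily large.

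\end{document}
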